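# Complete and compact quaternionic skew-Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify geodesically complete torsion-free $SO^*(2n)Sp(1)$-structures, $n\ge2$, with no assumption on the curvature. For even $n$ they are all locally symmetric. For odd $n$ there is, up to scale, exactly one exception, and its holonomy group is $SO^*(2n)Sp(1)$. We also prove that every such structure on a compact manifold is locally symmetric.

## 1. Results

A *quaternionic skew-Hermitian (qs-H) manifold* $(M,Q,\omega)$ is a connected manifold of dimension $4n\ge 8$ with a torsion-free $SO^*(2n)Sp(1)$-structure. Its torsion-free adapted connection $\nabla$ is unique. "Complete" means that $\nabla$ is geodesically complete.

**Previous results.**

* Chrysikos, Cortés and Gregorovič [CCG, Theorem 2.14] proved that a qs-H manifold with non-degenerate $Q$-Hermitian Ricci tensor is locally symmetric. Under this hypothesis they classified the complete simply connected ones. They posed the construction of global non-symmetric examples as an open problem [CCG, §2.3].
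* Chrysikos and Gregorovič [CG] classified qs-H symmetric spaces and proved that homogeneous qs-H manifolds are symmetric.
* Cahen and Schwachhöfer [CS] described all qs-H structures locally. They proved that a compact *simply connected* one is a complex Grassmannian of 2-planes [CS, Theorem D].
* For the related holonomies $SL(2,\mathbb C)SO(m,\mathbb C)$ and $SL(2,\mathbb R)SO(p,q)$ with $pq\neq0$, completeness forces local symmetry [CMS, Theorem 1.2]. See also [S].

For $n=2r-1\ge3$ put
$$E_n=\{(x,y,z)\in\mathbb H\times\mathbb H^r\times\mathbb H^r:\ |x|^2+|y|^2=1,\ \ 2y^\dagger z=\bar x i x\}/Sp(1),$$
where $Sp(1)$ acts by right multiplication.

**Theorem A.** *$E_n$ is simply connected and carries a complete qs-H structure whose holonomy group is $SO^*(2n)Sp(1)$. It is not locally symmetric.*

**Theorem B.** *Let $M^{4n}$ be a complete qs-H manifold. Then either $M$ is covered by a qs-H symmetric space, or $n$ is odd and $M$ is isomorphic to $E_n$ after a constant rescaling of $\omega$.*

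**Theorem C.** *Every compact qs-H manifold is locally symmetric.*

Theorem B removes both Ricci hypotheses from the classification in [CCG], and Theorem A solves their open problem. Theorem C assumes neither simple connectivity nor completeness.

Consequently, $SO^*(2n)Sp(1)$ is the holonomy group of a complete torsion-free connection **if and only if $n$ is odd**, and never of a torsion-free connection on a compact manifold.

The local theorem of [CCG] also has an elementary strengthening. Let $q\in\Gamma(Q)$ be the section defined in §2. It represents the non-$Q$-Hermitian part of the Ricci tensor.

**Proposition D.** *If $|q|$ is constant on a non-empty open set, then $M$ is locally symmetric. This applies whenever the Ricci tensor is $Q$-Hermitian, degenerate or not, and whenever $M$ is locally homogeneous.*

The local theory in §2 is that of [CS], written in quaternionic matrices. Bryant's study of Bochner–Kähler metrics [B] is the model for the global questions and for the use of canonical symmetries.

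## 2. Local structure

### Notation

Quaternionic vector spaces are right vector spaces, and dimensions of subspaces are quaternionic. We use these standard facts about skew-Hermitian forms.

* Non-degenerate forms of equal dimension are isometric.
* Every form of dimension at least 2 has non-zero null vectors.
* For a non-degenerate form $h$, the map $x\mapsto h(x,x)\in\operatorname{Im}\mathbb H$ is a submersion away from $0$. In dimension at least 2, the non-zero null vectors span the space and form one orbit of the isometry group, which is connected.

Let $V=\mathbb H^n$ carry a non-degenerate skew-Hermitian form $h$. Put $\omega=\operatorname{Re}h$ and $x^*=h(x,\cdot)$. The algebra $\mathfrak h=\mathfrak{so}^*(2n)\oplus\operatorname{Im}\mathbb H$ acts by $(A,q)y=Ay-yq$. Define $x\circ y=y\circ x\in\mathfrak h$ and, for $\sigma\in\mathfrak h$, the tensor $R_\sigma$ by
$$(x\circ y)z=x\,h(y,z)+y\,h(x,z)+z\operatorname{Im}h(x,y),$$
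$$R_\sigma(x,y)=2\omega(x,y)\sigma+x\circ\sigma y-y\circ\sigma x .$$
Then
$$(x\circ y)z-(x\circ z)y=2\omega(y,z)x-\omega(x,y)z+\omega(x,z)y.\tag{1}$$

We quote the following from [CS, §4 and Corollary C], with our choice of signs for $\rho$ and $f$. *The connection $\nabla$ is real analytic. There are a section $\rho=(A,q)$ of the adjoint bundle, a vector field $u$ and a function $f$ such that*
$$R=-R_\rho,\qquad \nabla_x\rho=-u\circ x,\qquad \nabla_xu=(\rho^2-f)x,\qquad df(x)=2\omega(u,\rho x).\tag{2}$$
The second equation reads
$$\nabla_xq=\operatorname{Im}h(u,x),\qquad \nabla_xA=-ux^*-xu^*.\tag{3}$$
Thus $M$ is locally symmetric exactly when $u\equiv0$. Otherwise $u\ne0$ on a dense set. The Ricci tensor is $Q$-Hermitian exactly when $q=0$ [CCG, Corollary 2.7]. We write
$$c(x)=h(x,Ax)\in\mathbb R .$$

*Proof of Proposition D.* Where $u\neq0$, the map $x\mapsto\nabla_xq$ is onto $\operatorname{Im}\mathbb H$, so $|q|$ is not locally constant. Hence $u$ vanishes on an open set, and by analyticity everywhere. ∎

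### Development

Put $N=n+2$ and $W=e_0\mathbb H\oplus V\oplus e_\infty\mathbb H$, with the form
$$\langle(\alpha,x,\beta),(\alpha',x',\beta')\rangle=\bar\alpha\beta'-\bar\beta\alpha'+h(x,x').$$
Its isometry group is $G=SO^*(2N)$, whose Lie algebra $\mathfrak g$ is simple. Embed $\mathfrak h$ by $(A,q)\mapsto\operatorname{diag}(q,A,q)$. In a local adapted frame define the $\mathfrak g$-valued objects
$$L=\begin{pmatrix}q&u^*&f\\0&A&u\\1&0&q\end{pmatrix},\qquad
\Phi(x)=\begin{pmatrix}0&(\rho x)^*&\omega(u,x)\\x&0&\rho x\\0&-x^*&0\end{pmatrix}.$$
Matrix multiplication, using (1) and (2), gives
$$\begin{gathered}\nabla_xL=[L,\Phi(x)],\\ R(x,y)+(\nabla_x\Phi)(y)-(\nabla_y\Phi)(x)+[\Phi(x),\Phi(y)]=-2\omega(x,y)L.\end{gathered}\tag{4}$$

Let $\eta$ be the connection form, and choose $\theta$ locally with $d\theta=2\omega$. By (4), on small open sets $U$ we can solve
$$g^{-1}dg=\eta+\Phi+\theta L,\qquad g:U\to G,$$
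and $a=gLg^{-1}$ is constant. Its conjugacy class depends only on $M$. Fix a representative $a$, let $Z\subset G$ be its centralizer, and call the solutions with $gLg^{-1}=a$ *charts*. Two charts are locally related by
$$\tilde g=\gamma\, e^{ta}\,g\operatorname{diag}(\lambda,k,\lambda),\tag{5}$$
where $\gamma\in Z$ is constant and $t,\lambda,k$ are functions with values in $\mathbb R$, $Sp(1)$, $SO^*(2n)$.

We use a maximal atlas with all $\gamma$ in a group $\Gamma$. One can always take $\Gamma=Z$. If $M$ is simply connected, continuation along paths allows $\Gamma=\pm\exp(\mathbb Ra)$.

For $b\in\mathfrak g$ put $\mu_b(v)=\langle v,bv\rangle\in\mathbb R$. The vector $v=ge_0$ lies in
$$\Sigma=\{v\in W:\langle v,v\rangle=0,\ \mu_a(v)=1\},$$
and $T_v\Sigma=v\operatorname{Im}\mathbb H\oplus gV\oplus\mathbb R\,av$. Hence
$$U\times\mathbb R\times Sp(1)\to\Sigma,\qquad(p,t,\lambda)\mapsto e^{ta}v(p)\lambda\tag{6}$$
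is a local diffeomorphism. Let $D\subset\Sigma$ be the open set of all values $ge_0$ of the atlas. Functions on $\Sigma$ invariant under $\Gamma\times Sp(1)$ define functions on $M$.

If $\mu_b$ vanishes on $D$, then $b=0$. Indeed, $\mu_b$ then vanishes on all null vectors by analyticity, and such $b$ form a proper ideal of $\mathfrak g$.

We have
$$\begin{aligned}L^2e_0&=(q^2+f,\ u,\ 2q),\\ L^3e_0&=(q^3+3fq+h(u,u),\ Au+2uq,\ 3q^2+f).\end{aligned}\tag{7}$$
So the moments $m_k=\langle v,a^kv\rangle$ satisfy
$$\begin{gathered}m_2=2q,\qquad m_3=3q^2+f,\qquad m_4=4q^3+4fq+h(u,u),\\
m_5=(q^2+f)m_3+2q(m_4-qm_3)+h(u,Au)+2h(u,u)q.\end{gathered}\tag{8}$$

### The converse construction

Let $a\in\mathfrak g$, and suppose $\mathbb R\times Sp(1)$ acts freely and properly on $\Sigma\ne\emptyset$ by $v\mapsto e^{ta}v\lambda$. Then the quotient $M_a$ carries a qs-H structure [CS, Theorem A]. We verify this in our notation.

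Let $\mathcal B$ be the set of $g\in G$ for which $g^{-1}ag$ has the shape of $L$. Equivalently, $v=ge_0\in\Sigma$ and $ge_\infty=av-\frac12v\langle v,a^2v\rangle$. So $\mathcal B\to\Sigma$ is a principal $SO^*(2n)$-bundle. On $\mathcal B$ there is a unique decomposition
$$g^{-1}dg=\eta+\Phi(\vartheta)+\theta L+\Xi,\qquad \Xi=\begin{pmatrix}\alpha&w^*&\beta\\0&0&w\\0&0&-\alpha\end{pmatrix},$$
with $\eta$ valued in $\mathfrak h$, with $\vartheta,w$ valued in $V$, and with $\theta,\alpha,\beta$ real.

Apply $dL=[L,g^{-1}dg]$ to $e_0$. All terms lie in $e_0\operatorname{Im}\mathbb H$ except $[L,\Xi]e_0=(-\beta,-w,2\alpha)$. Hence $\Xi=0$. The Maurer–Cartan equation and the computation behind (4) now show that $\vartheta$ and $\eta$ descend to a soldering form and a torsion-free connection over $M_a$ satisfying (2). Local sections of $\mathcal B\to M_a$ are charts.

Replacing $a$ by $ta$, $t>0$, only rescales $\omega$. To see this, multiply $g$ on the right by $\operatorname{diag}(t^{-1/2},1,t^{1/2})$.

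## 3. Geodesics

Along a geodesic use a parallel frame, so that the velocity is a constant $x\in V$. By (5), a solution of $g'=g\Phi(x)$ that starts at a chart value consists of chart values. In particular $v=ge_0$ stays in $D$, and $v'=gx$.

**Null geodesics.** If $h(x,x)=0$, then $c=c(x)$ is constant by (3), and $\Phi(x)x=-e_0c$. Hence
$$v''=-cv.\tag{9}$$

**Non-null geodesics.** After rotating the frame and rescaling time, assume $h(x,x)=i$. Write
$$Ax=xi\alpha+y,\qquad q=-si+z,\qquad h(y,y)=\beta_1i+\beta_\perp .$$
Here $\alpha,s,\beta_1$ are real, $y\in x^\perp$, and $z,\beta_\perp$ are imaginary and orthogonal to $i$. Let $B$ be the compression of $A$ to $x^\perp$, and let $u_\perp$ be the component of $u$ in $x^\perp$.

Equation (3) gives
$$B'=0,\qquad\alpha'=2s',\qquad y'=-u_\perp i .$$
So $\kappa=\alpha-2s$ is constant. From $u'=A^2x-2(Ax)q+x(q^2-f)$ we obtain
$$u_\perp'=yi\alpha+By-2yq,\qquad q''=-(\alpha^2+|q|^2+f)i-h(y,y)+2\alpha q .$$
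The identity $\operatorname{Re}\operatorname{tr}L^2=\operatorname{Re}\operatorname{tr}a^2$ gives
$$f=C+|q|^2+\tfrac12\alpha^2+\beta_1,\qquad C=\tfrac12\operatorname{Re}(\operatorname{tr}a^2-\operatorname{tr}B^2).\tag{10}$$
Together these yield the closed system
$$\begin{aligned}
s''&=12s^2+8\kappa s+2|z|^2+2\beta_1+C+\tfrac32\kappa^2,\\
z''&=(4s+2\kappa)z-\beta_\perp,\\
y''&=(4s+\kappa)y-(By)i+2yzi .
\end{aligned}\tag{11}$$

**Lemma 1.** *If $|q|$ is bounded along a geodesic defined on $[0,T)$, $T<\infty$, then $(v,v')$ converges as $t\to T$.*

*Proof.* For null geodesics use (9). Otherwise, the last equation of (11) is linear in $y$ with bounded coefficients, so $y$ is bounded. Hence $A$ is bounded, $f$ is bounded by (10), and $u$ is bounded by (2). So $\Phi(x)$ is bounded, and the solution of $g'=g\Phi(x)$ converges. ∎

**Lemma 2.** *Suppose $v_j\in D$, $|v_j|\to\infty$ and $v_j/|v_j|\to v_\infty$, where $\langle v_\infty,a^2v_\infty\rangle\neq0$. Then $M$ is incomplete.*

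*Proof.* We work at the corresponding points of $M$ and drop the index $j$. Put $\Lambda=|q|$. It is comparable to $|v|^2$, and each $m_k$ is $O(\Lambda)$. By (8),
$$\begin{gathered}f=3\Lambda^2+O(\Lambda),\qquad h(u,u)=-8\Lambda^2q+O(\Lambda^2),\\ h(u,Au)+2h(u,u)q=O(\Lambda^3).\end{gathered}\tag{12}$$

Rotate the frame so that $h(u,u)\in\mathbb R_+i$. Consider the geodesic with initial velocity $x=-u/|h(u,u)|^{1/2}$. Dividing the last estimate in (12) by $|h(u,u)|$ gives $-\alpha+2iq=O(1)$. Thus, at time $0$,
$$\kappa=O(1),\quad z=O(1),\quad s=\Lambda+O(1),\quad s'>0,\quad z'=0,\quad y'=0 .$$

Next we bound $B$ and $y$. By (7), $g(x^\perp)$ is the orthogonal complement of $K=\operatorname{span}(v,av,a^2v)$. We have $\langle v_\infty,v_\infty\rangle=\mu_a(v_\infty)=0$. So the Gram matrix of $v_\infty,av_\infty,a^2v_\infty$ is anti-triangular with non-zero anti-diagonal, and $K$ converges to a non-degenerate 3-dimensional subspace.

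We can therefore choose convergent bases of $K^\perp$ in which the form is $\operatorname{diag}(i,\dots,i)$. In these bases $B$ is bounded, since it is the compression of $a$. Hence $C$ is bounded. By (7), $y$ is the projection of $-a^3v/|h(u,u)|^{1/2}$ to $K^\perp$, so $y\to0$.

Put $\zeta=(z,y)$, with the Euclidean norm in these bases, and note that $|h(y,y)|\le|y|^2$. Fix a sufficiently large $j$. As long as $s\ge s(0)$ and $|\zeta|\le s/10$, the system (11) gives
$$s''\ge11s^2,\qquad|\zeta''|\le s^2\le s''/10 .$$
Integrating, we get $s'>0$ and
$$|\zeta|\le|\zeta(0)|+(s-s(0))/10<s/10 .$$
So these inequalities persist as long as the geodesic exists. A function with $s,s'>0$ and $s''\ge11s^2$ blows up in finite time. ∎

## 4. Proof of Theorem A

Take $W=\mathbb H\oplus\mathbb H^r\oplus\mathbb H^r$ with
$$\begin{gathered}\langle(x,y,z),(x',y',z')\rangle=-\bar xix'+y^\dagger z'-z^\dagger y',\\ a(x,y,z)=(ix,0,y).\end{gathered}\tag{13}$$
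Then
$$\Sigma=\{|x|^2+|y|^2=1,\ 2\operatorname{Im}(y^\dagger z)=\bar xix\},\qquad e^{ta}(x,y,z)=(e^{it}x,y,z+ty).$$

On $\Sigma$ we have $y\neq0$, because $y=0$ would force $x=0$. The $Sp(1)$-invariant function $\operatorname{Re}(y^\dagger z)/|y|^2$ increases by $t$ under $e^{ta}$. So $\mathbb R\times Sp(1)$ acts freely and properly, and $M_a=E_n$. The map to $[y]\in\mathbb HP^{r-1}$ is a fibre bundle with contractible fibre $\{|x|<1\}\times\mathbb H^{r-1}$. Hence $E_n$ is connected and simply connected.

**Completeness.** By (8), $|q|=|x|^2/2<1/2$. By Lemma 1, the velocity of a geodesic defined on a finite interval converges in $TE_n$, so the geodesic extends. Since $|q|$ is not constant, $E_n$ is not locally symmetric.

**Holonomy.** At $v=(0,y,0)$ we have $a^2v=0$, so $q$, $u$ and $f$ vanish by (7). The space $gV$ contains the first summand $\mathbb H$ of $W$. Identifying $gV$ with $V$, we have $\rho^2=-P$, where $P$ is the projection onto this summand. Therefore
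$$\nabla^2_{\xi,\xi'}\rho=P\xi\circ\xi' .$$

Let $\mathfrak r$ be the space of $\sigma\in\mathfrak h$ for which $R_\sigma$ takes values in the holonomy algebra $\mathfrak{hol}$ at this point. Since $\nabla^2R$ takes values in $\mathfrak{hol}$, the space $\mathfrak r$ contains the span of $PV\circ PV$. This span is $Sp(1)$-invariant and projects non-trivially to $\mathfrak{sp}(1)$. So it contains $\mathfrak{sp}(1)$.

If $J$ is right multiplication by a unit imaginary quaternion, then
$$R_J(\xi,\xi')=2\big(\xi(J\xi')^*+(J\xi')\xi^*\big)+4\omega(\xi,\xi')J .$$
The first terms span the semisimple algebra $\mathfrak{so}^*(2n)$. Taking commutators gives $\mathfrak{so}^*(2n)\subset\mathfrak{hol}$. Then every $J$ lies in $\mathfrak{hol}$, so $\mathfrak{hol}=\mathfrak h$. ∎

**Lemma 3.** *Every automorphism of $E_n$ has a fixed point.*

*Proof.* By (5), an automorphism agrees locally with the map induced by some $\gamma\in Z$. Both maps are affine, so they agree globally. The elements of $Z$ are
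$$\gamma(x,y,z)=(e^{i\phi}x,\ ky,\ k(z+Sy)),\qquad k\in Sp(r),\quad S=S^\dagger .$$
Conjugation by $z\mapsto z+Ty$, with $T=T^\dagger$, replaces $S$ by $S+k^{-1}Tk-T$. Since $k$ acts orthogonally on Hermitian matrices, we may assume that $S$ commutes with $k$. Choose a unit vector $y$ with $Sy=ty$ and $ky=y\lambda$. Then $\gamma(0,y,0)=e^{ta}(0,y,0)\lambda$. ∎

## 5. Symmetries with two zeros

Let $b\in\mathfrak g$ commute with $\Gamma$. Left multiplication by $e^{tb}$ preserves $a$ and $g^{-1}dg$. Through (6) it induces an infinitesimal automorphism $X_b$ of $M$, equal to the $V$-component of $g^{-1}bv$. We have $d\mu_b=2\omega(\cdot,X_b)$.

So the zeros of $X_b$ are the critical points of $\mu_b$ on $M$. They are characterized by
$$(b-\mu a)v\in v\mathbb H,\qquad\mu=\mu_b(v).\tag{14}$$
The field $X_b$ is complete if $M$ is compact, and also if $M$ is complete [KN, Chapter VI, Theorem 2.4].

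**Lemma 4.** *Let $X_b$ be complete, and let $\mu,\mu'$ be critical values of $\mu_b$ on $M$. If $e^{t_j(b-\mu a)}\to1$ in $G/\{\pm1\}$, then $e^{t_j(b-\mu'a)}\to1$ in $G/\{\pm1\}$.*

*Proof.* At a zero $p$, write $(b-\mu a)v=v\lambda$. Here $\lambda$ is imaginary, because this vector is tangent to $\Sigma$. The element $g^{-1}(b-\mu a)g$ commutes with $L$, so it sends $e_\infty$ to $e_\infty\lambda+e_0[q,\lambda]$. Its upper right entry is real, so $[q,\lambda]=0$. Hence it has the form $\operatorname{diag}(\lambda,B,\lambda)$.

The differential at $p$ of the flow $\varphi_t$ of $X_b$ is therefore $x\mapsto e^{tB}xe^{-t\lambda}$. The hypothesis says that $d\varphi_{t_j}(p)\to\mathrm{Id}$. Affine maps commute with geodesics and parallel transport. Joining $p$ to the other zero $p'$ by a broken geodesic, we get $d\varphi_{t_j}(p')\to\mathrm{Id}$. ∎

Write $a=a_s+a_{\rm nil}$ for the Jordan decomposition. Both parts commute with $Z$.

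**Corollary 5.** *Let $M$ be compact or complete. If $a$ has imaginary spectrum and $a_{\rm nil}\ne0$, then $0$ and $1$ are not both critical values of $\mu_{a_{\rm nil}}$ on $M$.*

*Proof.* Choose $t_j\to\infty$ with $e^{-t_ja_s}\to1$. The sequence $e^{t_ja_{\rm nil}}$ is unbounded. Apply Lemma 4. ∎

A semisimple element of $\mathfrak g$ with imaginary spectrum lies in a compact Cartan subalgebra. So in some basis $\varepsilon_1,\dots,\varepsilon_N$ the form is $-\sum\bar v_liv_l'$ and the element is $\operatorname{diag}(iw_l)$. We call the real numbers $w_l$ its *weights*. Its function $\mu$ is $\sum w_l|v_l|^2$, which takes the value $w_k+w_l$ on the null vector $\varepsilon_k+\varepsilon_l\,j$ for $k\ne l$.

Suppose $a$ is semisimple with weights
$$(w,\dots,w),\qquad(-w,w,\dots,w)\qquad\text{or}\qquad(0,\dots,0,w).\tag{15}$$
Then (8) gives $|q|=0$, $0$ or $w/2$, respectively. In these cases $M$ is locally symmetric by Proposition D.

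## 6. Proof of Theorem B

A complete locally symmetric manifold is covered by a symmetric space. So suppose $M$ is complete and not locally symmetric. By Lemma 3 it suffices to identify its universal cover with $E_n$. We therefore assume $M$ simply connected and take $\Gamma=\pm\exp(\mathbb Ra)$.

**Step 1: $c(x)\ge0$ for every null tangent vector $x$.**

Suppose not. After a small perturbation of the point and of $x$, we have $c(x)<0$ and $\operatorname{Im}h(u,x)\ne0$. Normalize $c(x)=-1$ and put $\xi=gx$. By (9), $v\cosh t+\xi\sinh t\in D$ for all $t$. By (7),
$$\langle v+\xi,a^2(v+\xi)\rangle-\langle v-\xi,a^2(v-\xi)\rangle=4\operatorname{Im}h(u,x)\ne0 .$$
So Lemma 2 applies as $t\to+\infty$ or as $t\to-\infty$, a contradiction.

**Step 2: $\mu_a\ge0$ on all null vectors, and $D=\Sigma$.**

Let $\mathcal C$ be the manifold of null lines in $W$. Let $\mathcal C_+=\Sigma/Sp(1)$ be the subset where $\mu_a>0$. Call $F\subset\mathcal C_+$ *saturated* if, for each totally isotropic plane $\Pi$ containing a line of $F$, we have $\mu_a|_\Pi\ge0$ and all lines of $\Pi$ with $\mu_a>0$ belong to $F$.

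The set $D/Sp(1)$ is saturated. Indeed, an isotropic plane through $v\in D$ has a basis $v,gx$ with $x$ null. In this basis $\mu_a$ is $\operatorname{diag}(1,c(x))$, and $c(x)\geq0$. By (9), the geodesics with velocities $x\lambda$, $\lambda\in Sp(1)$, reach all its positive lines.

Every non-empty saturated set $F$ is dense in $\mathcal C$. To prove this, let $\ell_j\in F$ converge to $\ell$, and let $\Pi\supset\ell$ be an isotropic plane. Choose $g_j\to1$ in $G$ with $g_j\ell=\ell_j$. The positive lines are dense among the lines of $g_j\Pi$, so all lines of $\Pi$ lie in $\overline F$. Thus $\overline F$ contains every null line orthogonal to one of its elements. Since $N\ge4$, any two null lines are orthogonal to a common null line. Hence $\overline F=\mathcal C$.

It follows that $\mu_a\ge0$ on all null vectors. The complement of $D/Sp(1)$ in $\mathcal C_+$ is then saturated too. It is not dense, so it is empty.

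**Step 3: $a$ has imaginary spectrum.**

Let $\mathcal K\subset\mathfrak g$ be the closed invariant cone of all $b$ with $\mu_b\ge0$ on null vectors. A null zero of such a $\mu_b$ is a minimum on the null cone. Lagrange multipliers therefore give, for $y\ne0$,
$$b\in\mathcal K,\quad\langle y,y\rangle=\mu_b(y)=0\quad\Longrightarrow\quad by\in y\operatorname{Im}\mathbb H.\tag{16}$$
If $ay=y\lambda$ with $\operatorname{Re}\lambda\ne0$, then $y$ is null and $\mu_a(y)=0$. This contradicts (16).

**Step 4: $a$ is not semisimple.**

Suppose it is, with weights $w_l$. All sums $w_k+w_l$ with $k\ne l$ are non-negative. If such a sum is positive, a multiple of $\varepsilon_k+\varepsilon_l\,j$ lies in $\Sigma=D$. This vector satisfies (14) for every diagonal $b\in\mathfrak g$.

Take two different index pairs with positive sums $s$ and $s'$. Let $l$ belong to the second pair but not the first. Let $b$ have weight $1$ at $l$ and $0$ elsewhere. The two critical values are $0$ and $1/s'$. Since $e^{2\pi b}=1$, Lemma 4 gives $e^{2\pi a/s'}=\pm1$. Hence $s/s'\in\mathbb Z$, and by symmetry $s=s'$.

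So all pair sums lie in $\{0,s\}$. Three distinct weights, or two distinct repeated weights, would give three distinct sums. The remaining possibilities are exactly those in (15), a contradiction.

**Step 5: $a$ is conjugate to a positive multiple of (13).**

First, $a_s\neq0$ will follow from the structure of $a_{\rm nil}$, which we now determine. By the Jacobson–Morozov theorem, $a_{\rm nil}$ belongs to an $\mathfrak{sl}_2$-triple commuting with $a_s$. Let $W=\bigoplus W_k$ be its weight decomposition. Then $a_{\rm nil}W_k\subset W_{k+2}$, and $\langle W_k,W_l\rangle=0$ unless $k+l=0$. Conjugation by the neutral one-parameter group shows that $a_s+ta_{\rm nil}\in\mathcal K$ for all $t>0$. Hence $a_s,a_{\rm nil}\in\mathcal K$.

The map $a_{\rm nil}$ is injective on $W_k$ for $k<0$. So (16) implies that $W_k=0$ for $k\le-2$, and that $\mu_{a_{\rm nil}}$ is positive definite on $W_{-1}$. Thus
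$$W=W_{-1}\oplus W_0\oplus W_1,\qquad a_{\rm nil}^2=0 .$$
If $a_s=0$, then $q=0$ by (8), which is excluded. So $a_s\ne0$.

Choose eigenvectors $y_1,\dots,y_r$ of $a_s$ forming a $\mu_{a_{\rm nil}}$-orthonormal basis of $W_{-1}$. They are null, so $\mu_{a_s}(y_l)=0$. Hence $y_l\in\Sigma$, and by (14) the number $1$ is a critical value of $\mu_{a_{\rm nil}}$. A point of $W_0\cap\Sigma$ would give the critical value $0$. By Corollary 5, $\mu_{a_s}$ therefore vanishes on the null vectors of $W_0$.

Now $W$ is the $a_s$-invariant orthogonal sum of $W_0$ and the $r$ planes $\operatorname{span}(y_l,a_{\rm nil}y_l)$. The two weights of $a_s$ on each plane have sum zero, because $\mu_{a_s}(y_l)=0$. Any two weights on $W_0$ also have sum zero. Since all pair sums are non-negative, two disjoint pairs with sum zero must consist of four zeros.

If $\dim W_0\ge2$, this forces $a_s=0$. So $\dim W_0\le1$, and $N\ge4$ gives $r\ge2$. Then $a_s$ vanishes on all the planes. It follows that $\dim W_0=1$, with a weight $w>0$, and $n=2r-1$. In suitable coordinates the form is that of (13) and
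$$a(x,y,z)=(iwx,0,y).$$
This is conjugate to $w$ times the element in (13).

Our atlas now defines a local isomorphism $M\to M_a$. Since $M$ is complete, this affine local diffeomorphism is a covering. Since $M_a$ is a rescaling of the simply connected $E_n$, it is an isomorphism. ∎

## 7. Proof of Theorem C

Suppose $M$ is compact and not locally symmetric. Take $\Gamma=Z$.

### Normal form

At a maximum point $p$ of $|q|$ we have $q\neq0$ by Proposition D. Hence $u=0$ there, by (3). Put $\tau=|q|^2+f$. Along the geodesic from $p$ with velocity $x$,
$$q'(0)=0,\qquad q''(0)=h((A^2-\tau)x,x)-2c(x)q .$$
The inner product of $q''(0)$ with $q$ is non-positive. Replacing $x$ by $x\lambda$, $\lambda\in Sp(1)$, rotates the first term arbitrarily and fixes the second. Therefore
$$|h((A^2-\tau)x,x)|\le2|q|\,c(x)\qquad\text{for all }x\in V.\tag{17}$$
In particular $c$ is positive semidefinite, with kernel $\ker A$.

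If $Ax=x\lambda\ne0$, then $c(x)=h(x,x)\lambda>0$. So $\lambda$ is imaginary, and $w=|\lambda|$ satisfies $|w^2+\tau|\le2|q|w$. If $Ax=0$ with $x\ne0$, apply (17) to $x+\epsilon y$. This gives $\tau h(x+\epsilon y,x+\epsilon y)=O(\epsilon^2)$ for all $y$, so $\tau=0$ and the same inequality holds with $w=0$.

Hence $f=-\sigma^2$ for some $\sigma\ge0$, and the moduli $w$ of the eigenvalues of $A$ satisfy
$$\big|\sigma-|q|\big|\le w\le\sigma+|q|.\tag{18}$$
At $p$, the matrix $L$ is the direct sum of $A$ and $\left(\begin{smallmatrix}q&-\sigma^2\\1&q\end{smallmatrix}\right)$. So $a$ has imaginary spectrum and $a_s\ne0$.

Suppose $a_{\rm nil}\ne0$. Then $a_{\rm nil}$ is not a multiple of $a$, so $\mu_{a_{\rm nil}}$ is not constant on $M$. At a critical point with value $\mu$, taking nilpotent parts in (14) gives $(1-\mu)a_{\rm nil}v=0$. Thus $\mu\in\{0,1\}$. Both values occur, as the minimum and the maximum. This contradicts Corollary 5.

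So $a$ is semisimple, and $\sigma>0$. Rotate the frame so that $q=i|q|$. The eigenvectors $\pm e_0i\sigma+e_\infty$ show that the $2\times2$ block has weights $\sigma\pm|q|$. The weights of $A$ are non-negative. By (18), the weights of $a$ can be ordered so that
$$|w_1|\le w_2\le\dots\le w_N,\qquad|w_1|<w_N,\qquad v(p)\in\operatorname{span}(\varepsilon_1,\varepsilon_N).\tag{19}$$

### A volume obstruction

**Lemma 6.** *Let $S\subset\Sigma$ be closed and $Z\times Sp(1)$-invariant. Let $\nu$ be an invariant Radon measure with support $S$. Suppose a continuous flow on $S$ commutes with $Z\times Sp(1)$ and multiplies $\nu$ by $e^{\delta t}$, where $\delta\ne0$. Then $D\cap S=\emptyset$.*

*Proof.* By invariance, the pullback of $\nu$ under (6) is a product $\nu_U\otimes dt\otimes d\lambda$. By (5), the measures $\nu_U$ glue to a Radon measure $\nu_M$ on $M$, with compact support $S_M=\{p:v(p)\in S\}$. The flow induces a local flow on $S_M$, which is global by compactness. It multiplies the finite measure $\nu_M$ by $e^{\delta t}$. Hence $\nu_M=0$. ∎

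We will use Leray measures, that is, Lebesgue measure divided by the differentials of the defining equations. Consider a cone in $\mathbb R^m$ cut out, regularly away from $0$, by $l$ homogeneous quadratic equations. Its Leray measure is homogeneous of degree $m-2l$. If this degree is positive, summing over dyadic shells shows that the measure is locally finite at $0$.

By (19) there are three cases.

### Case 1: $w_1+w_2>0$

The form $\mu_a$ is definite on each eigenspace of $a^2$ with non-zero eigenvalue, and $\dim\ker a\le1$. Since $SO^*(2)=U(1)$, the group $Z$ is compact.

A $Z\times Sp(1)$-invariant Euclidean norm on $W$ defines a Riemannian metric $\|x\|=|gx|$ on $M$. By Lemma 1, geodesics of $\nabla$ have bounded speed on finite intervals. So $M$ is complete. By Theorem B it is diffeomorphic to $E_n$, which is not compact.

### Case 2: $w_1=w_2=0$

Here $k=\dim\ker a\ge2$. By (15), $a$ has at least two positive weights. We have $Z=SO^*(2k)\times Z_1$ with $Z_1$ compact. Write $v=y+z$ with $y\in\ker a$ and $z\in\operatorname{im}a$.

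We claim that the function $|\langle y,y\rangle|=|\langle z,z\rangle|$ has a zero on $M$. Suppose its minimum is positive. At the minimum $y\ne0$, so every small change of $z$ can be realized in $D$, up to scale, by adjusting $y$.

Put $p_l=\bar z_liz_l$ for the indices with $w_l>0$. The map $z_l\mapsto p_l$ is open. So $(p_l)$ is a local minimum of
$$\Big|\sum p_l\Big|\Big/\sum w_l|p_l| .$$
Choose $l$ with $p_l\ne0$, another index $l'$, and a non-zero imaginary $e\perp p_l$. Replace $(p_l,p_{l'})$ by $(p_l+\epsilon e,\,p_{l'}-\epsilon e)$. The numerator is unchanged. The denominator is strictly convex in $\epsilon$, so it increases for one sign of $\epsilon$. This contradiction proves the claim.

Thus $D$ contains a point $y_0+z_0$ with $\langle y_0,y_0\rangle=0$. Put
$$S=\{(y+\gamma z_0)\lambda:\ y\in\ker a,\ \langle y,y\rangle=0,\ \gamma\in Z_1,\ \lambda\in Sp(1)\}.$$
This parametrization is proper. Push forward to $S$ the product of the Leray measure in $y$ and the two Haar measures. The flow $y\mapsto e^ty$ satisfies the hypotheses of Lemma 6 with $\delta=4k-6>0$. Since $D$ meets $S$, this is a contradiction.

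### Case 3: $-w_1=w_2=w>0$

Put $Y=\ker(a^2+w^2)$ and $d=\dim Y$. Write $v=y+z$ with $y\in Y$ and $z\in Y^\perp$.

The complex space $F=\{y\in Y:ay=yiw\}$ carries the Hermitian form $(y|y')=\langle y,y'\rangle i$, of signature $(d-1,1)$. We have $Y=F\oplus Fj$ and $Z=U(F)\times Z_1$ with $Z_1$ compact. For $y=y_1+y_2j$,
$$\begin{aligned}\mu_a(y)&=w\big((y_1|y_1)+(y_2|y_2)\big),\\ \langle y,y\rangle&=-i\big((y_1|y_1)-(y_2|y_2)\big)-2i(y_1|y_2)j .\end{aligned}\tag{20}$$
The group $Sp(1)$ acts on the pair $(y_1,y_2)$ as $SU(2)$. So the eigenvalues $\chi_-\le\chi_+$ of the Gram matrix of $(y_1,y_2)$ are continuous functions on $M$. By (19), $\chi_-(p)<0$.

We next find a point where $\chi_->0$. Let $I=\operatorname{diag}(-i,i,\dots,i)=a(-a^2)^{-1/2}$, which commutes with $Z$. By the triangle inequality, $\mu_I\ge0$ on null vectors. By (19), $\mu_I(p)=0$. So $0$ is a critical value of $\mu_I$, and so is its maximum $\mu'>0$ on $M$.

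Since $e^{\pi I}=-1$, Lemma 4 gives $e^{\pi\mu'a}=\pm1$. Hence $w\mu'\in\mathbb Z$. On the other hand, on $\Sigma$,
$$1-w\mu_I=\sum_{l>1}(w_l-w)|v_l|^2\ge0 .$$
So $w\mu'=1$, and $z=0$ at the maximum. There, by (20), the Gram matrix is $(2w)^{-1}\mathrm{Id}$. Thus $\chi_->0$ at this point, and $d\ge3$.

By connectedness, $\chi_-=0$ at some point of $D$. There $z\ne0$, again by (20). We may also assume $\chi_+>0$ there. Indeed, suppose $\chi_+=0$. Isotropic subspaces of $F$ have complex dimension at most one, so after a rotation $y_1=0$. Since $d\ge3$, we can replace $y_1$ by a small positive vector orthogonal to $y_2$. Adjusting $z$ and rescaling keeps the point in $D$.

Thus $D$ contains a point $y_0+z_0$ whose Gram matrix is $\operatorname{diag}(\chi,0)$ with $\chi>0$. Let $X$ be the set of all $y\in Y$ with this Gram matrix, and put
$$S=\{(y+\gamma z_0)\lambda:\ y\in X,\ \gamma\in Z_1,\ \lambda\in Sp(1)\}\subset\Sigma .$$

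The set $X$ fibres over the quadric $(y_1|y_1)=\chi$. Its fibre is the null cone of $y_1^\perp$, a complex space of signature $(d-2,1)$. The Leray measures on base and fibre give a $U(F)$-invariant Radon measure on $X$ with full support. It is homogeneous of degree $2d-4>0$ in $y_2$. Push its product with the Haar measures forward to $S$.

The flow $y_2\mapsto e^ty_2$ is well defined on $S$. Indeed, by (20), a unit quaternion carrying one point of $X$ to another commutes with $i$, and hence with this flow. Lemma 6 gives $D\cap S=\emptyset$, a contradiction.

All three cases are impossible. This proves Theorem C. ∎
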